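\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{{\cal P}}
\newcommand{\qq}{{\cal Q}}
\newcommand{\rr}{{\cal R}}
\newcommand{\dd}{{\cal D}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{A short proof of the rigidity theorem\\ for diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guba and Sapir proved that R.\,Thompson's group $F$ embeds into a diagram
group exactly when the base word is divisible by an idempotent of the
underlying semigroup. We derive this from the pigeonhole principle and
Gromov's link condition. To find the idempotent we need only that $F$ is
finitely presented and has infinite cohomological dimension. Hence a diagram
group which contains any group with these two properties contains $F$.
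\end{abstract}

\section{Introduction}

Diagram groups go back to Meakin and Sapir. Their basic theory is due to
Kilibarda~\cite{Kil} and to Guba and Sapir~\cite{GS97,GS99}, and
Farley~\cite{Far} connected them with cube complexes of nonpositive
curvature. A recent survey is~\cite{Gen25}.

We fix notation, following~\cite{GS97,GS06}. Let
$\pp=\langle\,\Sigma\mid\rr\,\rangle$ be a presentation, finite or not, of a
semigroup $S$. Both sides of each relation are nonempty words. A derivation
of a word $v$ from a word $u$ is recorded by a plane graph, called a
{\em $(u,v)$-diagram}. Its top path reads $u$, its bottom path reads $v$, and
it has one cell for each step of the derivation. A cell is labeled by the
relation applied and the direction in which it is applied, so repeated
relations do no harm. We write $\ve(u)$ for the {\em trivial} diagram on $u$,
which has no cells. The diagram $\Delta\circ\Delta'$ is obtained by placing
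$\Delta'$ under $\Delta$, the diagram $\Delta+\Delta'$ by placing $\Delta'$ to
the right of $\Delta$, and $\Delta^{-1}$ by reflecting $\Delta$ in a
horizontal line.

A cell with its reflection immediately under it forms a {\em dipole}.
Diagrams that differ by insertions and deletions of dipoles are
{\em equivalent}. Each equivalence class has exactly one {\em reduced} member,
that is, one without dipoles~\cite[Theorem 3.17]{GS97}. The classes of
$(w,w)$-diagrams form the {\em diagram group} $\dd(\pp,w)$ under $\circ$. If
$w=w'$ modulo $\pp$, then conjugation by a $(w,w')$-diagram identifies
$\dd(\pp,w)$ with $\dd(\pp,w')$.

The main example is Thompson's group $F$ of dyadic piecewise linear
homeomorphisms of $[0,1]$. It is isomorphic to $\dd(\qq,x^n)$ for each
$n\ge1$, where $\qq=\langle\,x\mid x^2=x\,\rangle$
\cite[Example 6.4]{GS97}. It is finitely presented, and its proper quotients
are abelian~\cite[Theorems 3.4 and 4.3]{CFP}. It contains $\zz^n$ for every
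$n$: take $n$ nontrivial elements with disjoint supports.

Guba and Sapir~\cite{GS02} showed that a copy of $F$ in a diagram group always
forces a solution of $x^2=x$. Here is their result in its strongest form.

\begin{thm}
\label{th1}
Let $w\in\Sigma^+$. Then $F$ embeds into $\dd(\pp,w)$ exactly when
\begin{equation}
\label{idem}
w=w_1ew_2\quad\mbox{and}\quad e^2=e\quad\mbox{modulo }\pp
\end{equation}
for some $e\in\Sigma^+$ and $w_1,w_2\in\Sigma^*$. In particular, $F$ embeds
into some diagram group over $\pp$ exactly when $S$ has an idempotent.
\end{thm}

They also gave a version for directed $2$-complexes, where positive paths
replace words and directed homotopies replace derivations. The complex of
$\qq$ is the Dunce hat. A directed morphism sends edges to nonempty positive
paths and cells to directed homotopies, respecting boundaries.

\begin{thm}
\label{th2}
For a directed $2$-complex $K$, each of these statements implies the others.
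\begin{enumerate}
\item $F$ embeds into one of the diagram groups of $K$.
\item There is a directed homotopy between $t$ and $t^2$ for some nonempty
positive path $t$ in $K$.
\item The Dunce hat admits a directed morphism into $K$.
\end{enumerate}
\end{thm}

The sufficiency of~(\ref{idem}) is the easier half, and comes
from~\cite[Theorem 25]{GS99}. The proof of necessity in~\cite{GS02} rests on
the theory of components, conjugacy, centralizers and roots of diagrams
from~\cite[Section 15]{GS97}. It chooses generators of $F$ with the fewest
components, excludes one configuration by minimality, and treats the other by
following a vertex through the cancellation of dipoles. The theorem is
revisited in~\cite{GS06}, where it is compared with the flat torus theorem. We
do not know of an essentially different proof in the literature.

Our proof of necessity uses none of that theory, and involves no computation
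with diagrams or with elements of $F$. We color the squares of the Squier
complex by elements of $S$. A finitely presented subgroup needs only finitely
many colors. The cubes that use only these colors form an aspherical complex.
If none of the colors is an idempotent, this complex has finite dimension, so
the subgroup cannot be $F$.

Several ingredients are borrowed. The nonpositive curvature of the whole
Squier complex is due to Farley~\cite{Far}; Lemma~\ref{flag} checks that the
link condition survives a restriction on colors. The left-to-right order of
the directions of a cube was exploited by Genevois~\cite{Gen18}. It is well
known that the abelian subgroups of $F$ rule out proper actions on
finite-dimensional CAT(0) cube complexes (see~\cite{JW}). Lemma~\ref{dim} is a
variant of the familiar Ramsey argument that produces idempotents in finite
semigroups, with Ramsey's theorem replaced by the classical trick for bounding
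the chromatic number of a shift graph. Finally, for closed subgroups of $F$
with finite full core, Golan~\cite{Gol} has related finite presentability to
the finiteness of the set of homotopy classes of paths, by other methods.

\section{Proof of the rigidity theorem}

We begin with the {\em Squier complex} of $\pp$. Its $n$-cubes ($n\ge0$) are
the tuples
\begin{equation}
\label{cube}
(a_0,r_1,a_1,\ldots,r_n,a_n),\qquad a_i\in\Sigma^*,\quad r_i\in\rr.
\end{equation}
The two faces in direction $i$ are obtained by replacing $a_{i-1},r_i,a_i$
with the single word $a_{i-1}p_ia_i$, where $p_i$ is one of the two sides of
$r_i$. So the vertices are words. A corner of~(\ref{cube}) is a choice of a
side $p_i$ of every $r_i$, and it lies at the vertex
$a_0p_1a_1\cdots p_na_n$. Let $X$ be the connected component of the vertex
$w$. We use three standard facts.

\begin{itemize}
\item[(A)] $\dd(\pp,w)\cong\pi_1(X,w)$. This theorem of Kilibarda is often
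taken as the definition of a diagram group; see~\cite[Theorem 6.1]{GS97}
or~\cite[Section 3]{GS06}.

\item[(B)] A connected finite-dimensional cube complex is aspherical if the
link of every vertex is a flag simplicial complex, that is, one in which every
finite set of pairwise adjacent vertices spans a simplex. This is Gromov's
criterion together with the Cartan--Hadamard
theorem~\cite[II.5.20 and II.4.1]{BH}.

\item[(C)] The fundamental group of an aspherical complex of dimension $d$ has
cohomological dimension at most $d$. Cohomological dimension does not increase
on passing to subgroups, and equals $n$ for $\zz^n$~\cite[VIII.2]{Br}.
\end{itemize}

For a cube~(\ref{cube}) and $1\le i<j\le n$, let $s_{ij}\in S$ be the element
represented by the nonempty word
$$
p_ia_i\cdots p_{j-1}a_{j-1}.
$$
This is the part of $a_0p_1a_1\cdots p_na_n$ that starts where $p_i$ starts and
stops just before $p_j$. The two sides of a relation are equal in $S$, so
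$s_{ij}$ is the same at every corner. We call the elements $s_{ij}$ the
{\em colors} of the cube. A square has one color, and vertices and edges have
none. By definition,
\begin{equation}
\label{mult}
s_{ij}s_{jk}=s_{ik}\qquad(i<j<k).
\end{equation}

For $\Phi\subseteq S$, let $X_\Phi$ consist of the cubes of $X$ all of whose
colors lie in $\Phi$. The colors of a face of a cube are among the colors of
the cube, so $X_\Phi$ is a subcomplex. It contains the $1$-skeleton of $X$, so
it is connected.

\begin{lm}
\label{flag}
The link of every vertex of $X_\Phi$ is a flag simplicial complex.
\end{lm}

\begin{proof}
Let $v$ be a vertex. A vertex of its link is a {\em move}: a relation, one of
its two sides, and an occurrence of that side in $v$. The corners of $n$-cubes
of $X$ at $v$ correspond bijectively to the sets of $n$ moves with pairwise
disjoint occurrences, and faces correspond to subsets. Read the colors of such
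a cube at this corner. The cube lies in $X_\Phi$ exactly when, for every two of
the moves, the part of $v$ between their starting points represents an element
of $\Phi$. Thus a finite set of moves spans a simplex exactly when each pair in
it does.
\end{proof}

\begin{lm}
\label{dim}
If $\Phi$ is finite and contains no idempotent, then
$\dim X_\Phi\le2^{|\Phi|}$.
\end{lm}

\begin{proof}
Suppose that $X_\Phi$ has a cube of dimension $n>2^{|\Phi|}$, with colors
$s_{ij}$. Two of the $n$ sets
$$
L_j=\{\,s_{ij}: 1\le i<j\,\}\subseteq\Phi\qquad(1\le j\le n)
$$
coincide, say $L_j=L_k=L$ with $j<k$. Put $t=s_{jk}$. Then $t\in L_k=L$,
and~(\ref{mult}) gives $Lt=L_js_{jk}\subseteq L_k=L$. So all powers of $t$ lie
in the finite set $L\subseteq\Phi$. They form a finite semigroup, and hence one
of them is an idempotent, a contradiction.
\end{proof}

We can now prove Theorem~\ref{th1}, with one more equivalent condition.

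\begin{thm}
\label{th3}
For $G=\dd(\pp,w)$, each of these statements implies the others.
\begin{enumerate}
\item $F$ embeds into $G$.
\item $G$ has a finitely presented subgroup of infinite cohomological
dimension.
\item There are $e\in\Sigma^+$ and $w_1,w_2\in\Sigma^*$
satisfying~{\rm(\ref{idem})}.
\end{enumerate}
\end{thm}

\begin{proof}
$1\Longrightarrow2$. The group $F$ is finitely presented and contains every
$\zz^n$, so this follows from (C).
\medskip

$2\Longrightarrow3$. Let $H$ be such a subgroup, and let $Y$ be the $2$-complex
of a finite presentation of $H$. By (A), the inclusion $H\le G$ is induced by a
cellular map $Y\to X$. Since $Y$ is compact, its image lies in a finite
subcomplex of the $2$-skeleton of $X$. Let $\Phi$ be the finite set of colors
of the squares of this subcomplex. Then $Y$ maps into $X_\Phi$, and the
inclusion of $H$ factors as
$$
H=\pi_1(Y)\longrightarrow\pi_1(X_\Phi,w)\longrightarrow\pi_1(X,w)=G.
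$$
The first arrow is therefore injective.

If $\Phi$ contained no idempotent, then $X_\Phi$ would be finite-dimensional by
Lemma~\ref{dim}, and aspherical by Lemma~\ref{flag} and (B). By (C), $H$ would
have finite cohomological dimension. So some square $(a_0,r_1,a_1,r_2,a_2)$ of
$X$ has an idempotent color. Any vertex $a_0p_1a_1p_2a_2$ of this square equals
$w$ modulo $\pp$. Hence~(\ref{idem}) holds with $w_1=a_0$, $e=p_1a_1$ and
$w_2=p_2a_2$.
\medskip

$3\Longrightarrow1$. This is the implication from~\cite{GS99}. We include a
proof, based on the same idea of substituting $e$ for $x$. The map
$\Gamma\mapsto\ve(w_1)+\Gamma+\ve(w_2)$ preserves reduced diagrams, so it
embeds $\dd(\pp,e^5)$ into $\dd(\pp,w_1e^5w_2)\cong G$. It suffices to embed
$F$ into $\dd(\pp,e^5)$. We use the following observation twice.

\begin{itemize}
\item[$(*)$] If $\Gamma$ is not equivalent to a trivial diagram and
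$|u|\ne|u'|$, then $\ve(u)+\Gamma+\ve(v)$ and $\ve(u')+\Gamma+\ve(v')$ are not
equivalent. (The words $u,v,u',v'$ may be empty.)
\end{itemize}

\noindent Indeed, we may take $\Gamma$ reduced, and then both sums are reduced.
Since $\Gamma$ has a cell, its top and bottom paths first separate after some
number $m\ge0$ of common edges. For the two sums this number is $|u|+m$ and
$|u'|+m$, so they are different.

Choose an $(e,e^2)$-diagram $\Delta$ over $\pp$. It is not equivalent to a
trivial diagram, because $|e|\ne|e^2|$. Let $\pi$ be the one-cell
$(x,x^2)$-diagram over $\qq$. Given a diagram over $\qq$, replace each edge by
a path labeled $e$ and each cell $\pi^{\pm1}$ by $\Delta^{\pm1}$. This
substitution $\phi$ respects $\circ$, $+$, inverses and equivalence. So it
gives a homomorphism from $F\cong\dd(\qq,x^5)$ to $\dd(\pp,e^5)$. As proper
quotients of $F$ are abelian, we only have to show that the image is not
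abelian.

Consider the $(x^2,x^2)$-diagram $C=(\pi+\ve(x))\circ(\ve(x)+\pi)^{-1}$. By
$(*)$ for $\Gamma=\Delta$, the diagram $\phi(C)$ is not equivalent to a trivial
one. Now take the $(x^5,x^5)$-diagrams
$$
A=\ve(x)+C+\ve(x^2),\quad B=\ve(x^2)+C+\ve(x),\quad T=\pi+\ve(x^2)+\pi^{-1}.
$$
We have $A\circ T=\pi+C+\pi^{-1}=T\circ B$, so $\phi(A)$ and $\phi(B)$ are
conjugate in the image. They are distinct by $(*)$ for $\Gamma=\phi(C)$. Hence
the image is not abelian.
\end{proof}

The last assertion of Theorem~\ref{th1} follows as well, since for an
idempotent $e$ one can take $w=e$.

\begin{proof}[Proof of Theorem~\ref{th2}]
A directed morphism from the Dunce hat amounts to a nonempty positive path $t$
and a directed homotopy between $t^2$ and $t$. So statements 2 and 3 say the
same thing. Let $\pp$ have one generator for each edge of $K$ and one relation
for each cell. A derivation over $\pp$ that starts at a positive path $w$ of
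$K$ passes only through positive paths, and is thus a directed homotopy. Hence
the diagram group of $K$ with base $w$ is $\dd(\pp,w)$. If this group contains
$F$, then the word $e$ in~(\ref{idem}) is a subpath of the path $w_1ew_2$, and
statement 2 holds with $t=e$. Conversely, given $t$, apply Theorem~\ref{th1}
with $w=e=t$.
\end{proof}

\begin{rk}
By Theorem~\ref{th3}, a finitely presented diagram group either contains $F$ or
has finite cohomological dimension. Finite generation would not be enough. The
restricted wreath product $\zz\wr\zz$ is a finitely generated diagram
group~\cite{GS99} and contains every $\zz^n$, but it is metabelian and so does
not contain $F$. On the other hand, the theorem shows that every finitely
presented diagram group containing $\zz\wr\zz$ contains $F$.
\end{rk}

\end{document}
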